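\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}

\title{Short Cycle Removal via Random Pieces:\\ A Simpler Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The short cycle removal theorem of Abboud, Bringmann, Khoury, and Zamir (STOC 2022) reduces triangle finding in $\sqrt n$-degree graphs to triangle finding in graphs with few cycles of lengths $4,\dots,k$. Its proof shows that a graph with many cycles has a dense piece, searches for such a piece, deletes it, and repeats.

We give a one-page proof of the theorem with the same parameters. We take independent random walks in the input graph and delete the edges inside the neighborhood of each walk, whether or not it is dense. An edge is unlikely to survive if it lies on many short cycles, and one inequality then bounds the number of remaining cycles of every length. The same inequality also gives a short reduction to graphs with no $4$-cycles.
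\end{abstract}

\section{Introduction}

Many fine-grained lower bounds for distance problems start from triangle finding. To decide whether an edge $\{b,c\}$ of a tripartite graph lies in a triangle, delete all edges between the parts containing $b$ and $c$, and ask whether the two nodes are at distance $2$. An approximate distance answers the question just as well, unless $\{b,c\}$ lies on some other short cycle. To prove hardness of approximation, one therefore wants to destroy the short cycles of a graph while keeping track of its triangles. Abboud, Bringmann, Khoury, and Zamir~\cite{ABKZ22} showed how to do this, and obtained reductions from triangle finding to approximate distance oracles, dynamic shortest paths, and $4$-cycle detection.

\paragraph{The Search for Structure.}
Their proof rests on a structure versus randomness argument. A counting lemma shows that many cycles force many dense pieces. A sampling procedure estimates the density of a candidate piece, and a second one uses these estimates to locate a dense piece. An outer loop, run for each cycle length, deletes pieces until the search fails. Later work on cycle removal~\cite{ABF23,JX23,CX24} also finds and deletes one structured part at a time. This suggests the following question.

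\begin{question}\label{q:main}
Can the short cycles be removed without finding the structure that causes them?
\end{question}

\subsection{Main Result: Removing Most $k$-Cycles}

We answer Question~\ref{q:main} positively, and obtain a simpler proof of the main theorem of~\cite{ABKZ22} (Theorem~1.6 there) for its full range of parameters.

\begin{restatable}[Short Cycle Removal]{theorem}{ThmMain}\label{thm:main}
Fix an integer $k\ge4$ and constants $\alpha\in(0,\frac12)$ and $\eps\in(0,\frac{3-\omega}{4})$. There is a randomized $O(n^{2-\eps})$-time algorithm that takes an $n$-node graph $G$ of maximum degree at most $\sqrt n$, and outputs a set $E'\subseteq E(G)$ and $s=n^{3/2-3\alpha}$ subgraphs $G_1,\dots,G_s$ of $G$ with these properties.
\begin{enumerate}
\item[(1)] Each edge of $E'$ lies in a triangle of $G$.
\item[(2)] Each edge that lies in a triangle of $G$ belongs to $E'$ or lies in a triangle of some $G_i$.
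\item[(3)] With high probability, all the $G_i$ have $O(n^{1/2+\alpha})$ nodes and maximum degree $O(n^\alpha)$.
\item[(4)] In expectation, each $G_i$ has $O(n^{\frac{\omega-1}{4}+k\alpha+\eps})$ cycles of lengths $4,\dots,k$.
\end{enumerate}
\end{restatable}

The proof needs no existence lemma for dense pieces, no density estimates, no search, and no adaptive loop. These occupy Lemmas~5.1, 5.3, and~5.5 and Proposition~5.4 of~\cite{ABKZ22}, and we replace all of them by the few lines of Lemma~\ref{lem:survive}. We keep two ingredients of the original proof, a triangle subroutine and random slicing, and prove both here. The only outside tools are fast square matrix multiplication and the Chernoff bound.

\subsection{Additional Result: Removing All $4$-Cycles}

Our analysis bounds the number of cycles through \emph{each} surviving edge, and not only their total. This helps when no $4$-cycle may be left.

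\begin{restatable}{theorem}{ThmFour}\label{thm:four}
Fix $\alpha\in(0,\frac{3-\omega}{8})$ and $\eps\in(0,\frac{3-\omega}{4}-2\alpha)$, and let $\eta=\frac{3-\omega}{4}-2\alpha-\eps>0$. Property~(4) of Theorem~\ref{thm:main} can be replaced by ``every $G_i$ is $4$-cycle-free'' in either of two ways.
\begin{enumerate}
\item[(a)] The running time is $O(n^{2-\eps}+n^{2-\eta})$, and the new property holds with probability greater than $0.99$.
\item[(b)] The expected running time, including writing out all the $G_i$, is $O(n^{2-\eps}+n^{2-\alpha})$. The new property always holds, and (2) holds with high probability.
\end{enumerate}
\end{restatable}

Part~(a) is Theorem~1.10 of~\cite{ABKZ22}, except that the time is stated there as $O(n^{2-\eps})$. The two bounds agree when $\eps\le\eta$, which suffices for the applications. For $\eps>\eta$ we do not obtain the stated bound. As we read it, neither does the original proof, which invokes Theorem~\ref{thm:main} with $\eta$ in place of $\eps$. Part~(b) trades the term $n^{2-\eta}$ for the total size of the subgraphs, a cost that the applications pay in any case.

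\section{Technical Overview}

Consider $k=4$ and a $\sqrt n$-regular graph. It may have about $n^{5/2}$ four-cycles, and we want to leave only $n^{2+\gamma}$ of them, for some $\gamma<1/2$. Each edge $\{u,v\}$ defines a \emph{piece} $N(u)\cup N(v)$. The edges inside a piece can be deleted once the triangles through them are accounted for, and matrix multiplication lets us afford this for $n^{1-\gamma}$ pieces. The issue is which pieces to choose.

\paragraph{Counting from the Other Side: Random Pieces.}
A $4$-cycle consists of two opposite edges, each lying in the piece of the other. So if an edge $e$ lies on $c$ four-cycles, then two things are true: the piece of $e$ contains $\Omega(c)$ edges, and $e$ is contained in the pieces of $\Omega(c)$ edges. The original proof uses the first fact, and so it has to find an edge with large $c$. We use the second. If $c$ is much larger than $n^{1/2+\gamma}$, then one of $n^{1-\gamma}$ \emph{random} pieces almost surely contains $e$. Deleting these pieces leaves about $n^{3/2}\cdot n^{1/2+\gamma}$ four-cycles at most, as we wanted. For larger $k$ we replace the random edge by a random walk, whose prefixes handle all cycle lengths at once.

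\paragraph{From Few Cycles to Small Instances: Slicing.}
As in~\cite{ABKZ22}, we then color the nodes randomly with $q$ colors and output one subgraph for every three colors. Each triangle is kept in some subgraph, whereas an $\ell$-cycle appears in a given subgraph with probability only $(3/q)^\ell$.

\section{Further Related Work}

The closest work is~\cite{ABKZ22} itself. Neighborhoods of random walks appear there as the candidates in the search for a dense piece. Our Lemma~\ref{lem:piece} is their Lemma~5.6 with a shorter proof, and our Lemma~\ref{lem:list} plays the role of their Lemma~6.1. The split between brute force and matrix multiplication in the former goes back to Matou\v{s}ek~\cite{Mat91} and to Alon, Yuster, and Zwick~\cite{AYZ97}. The latter uses the folklore method of finding $4$-cycles by grouping two-edge paths by their endpoints.

Hitting every object that has many witnesses by a random sample is a standard idea. In particular, Magniez, Santha, and Szegedy~\cite{MSS07} discard the pairs inside the neighborhoods of random nodes, and observe that the remaining pairs have few common neighbors. This is essentially the case $\ell=3$ of Lemma~\ref{lem:survive}. Chan, Vassilevska Williams, and Xu~\cite{CVX23} combine hitting sets with Matou\v{s}ek's technique for weighted triangle problems. Our contribution is the observation that such sampling can replace the whole structural part of short cycle removal.

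Abboud, Bringmann, and Fischer~\cite{ABF23} and Jin and Xu~\cite{JX23} used additive combinatorics to reduce $3$-SUM to triangle instances with only $O(n^{k/2})$ $k$-cycles. Chan and Xu~\cite{CX24} gave a much shorter argument starting from Exact Triangle. These reductions leave fewer cycles than Theorem~\ref{thm:main}, but they operate on the numbers of the source problem and do not apply to an arbitrary given graph. Alman and Vassilevska Williams~\cite{AV26} recently refuted the $3$-SUM and APSP hypotheses, under which several corollaries in~\cite{ABKZ22} were stated. Theorems~\ref{thm:main} and~\ref{thm:four} are unconditional and are not affected.

\section{Preliminaries}

Graphs are simple, undirected, and given by adjacency lists; they need not be tripartite. The neighborhood $N(v)$ is always taken in the input graph $G$. A \emph{random walk} starts at a uniformly random node and repeatedly moves to a uniformly random neighbor in $G$ (it stays put at an isolated node). ``With high probability'' means with probability at least $1-n^{-C}$, for any desired constant $C$. We assume that $n$ exceeds a large constant, as otherwise brute force puts all triangle edges in $E'$. If we construct fewer than $s$ subgraphs, the rest are empty.

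Two conventions are shared with~\cite{ABKZ22}. First, we multiply $N\times N$ matrices in time $O(N^\omega)$, where $2\le\omega<3$. If $\omega$ is read as an infimum, the running times in both papers gain a factor $n^{o(1)}$. Second, the subgraphs may have $\Theta(n^{2-\alpha})$ edges in total, which can exceed the running time, so they share storage. In Theorem~\ref{thm:main}, each $G_i$ is given by $O(1)$ pointers to lists of nodes and edges, and can be read in time linear in its size.

\section{Removing Most $k$-Cycles}\label{sec:most}

This section contains the entire proof of the main theorem.

\ThmMain*

\paragraph{The algorithm:} Let $\gamma=\frac{\omega-1}{4}+\eps$, $r=\lceil n^{1-\gamma}\rceil$, and $q=\lfloor n^{1/2-\alpha}\rfloor$.
\begin{enumerate}
\item Take $r$ independent random walks $v_1,\dots,v_{k-2}$ in $G$. The \emph{piece} of a walk is the set $S=N(v_1)\cup\dots\cup N(v_{k-2})$. Apply Lemma~\ref{lem:piece} to each piece, and let $E'$ be the set of marked edges.
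\item Let $H$ be obtained from $G$ by deleting every edge whose two endpoints lie in a common piece.
\item Give each node an independent, uniformly random color from $\{1,\dots,q\}$. For each set of three colors, output the subgraph of $H$ induced by the nodes with these colors. We call it a \emph{slice}.
\end{enumerate}

\paragraph{A road-map:} Lemma~\ref{lem:piece} accounts for the triangles that are lost in Step~2, and Lemma~\ref{lem:survive} shows that $H$ has few cycles. Section~\ref{sec:slicing} deduces the theorem.

\subsection{Random Piece Removal}

\begin{lemma}\label{lem:piece}
Given a set $S$ of $O(\sqrt n)$ nodes, in time $O(n^{(\omega+3)/4})$ we can mark all edges of all triangles of $G$ that have at least two nodes in $S$, while marking only edges that lie in triangles.
\end{lemma}

\begin{proof}
Let $\Delta=n^{(\omega-1)/4}\le\sqrt n$. By scanning the $O(n)$ edges incident to $S$, build the adjacency matrix of $G[S]$ and the list $N(w)\cap S$ for every node $w$. The lengths $d_w$ of these lists sum to $O(n)$. We must handle the triangles $xyw$ with $x,y\in S$.

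If $d_w\le\Delta$, test every pair in the list of $w$ for adjacency, and mark the triangles found. Over all such $w$, this takes time $O(\sum_w d_w\Delta)=O(n\Delta)$.

Split the $O(n/\Delta)$ other nodes $w$ into $O(\sqrt n/\Delta)$ groups of size $O(\sqrt n)$. For each group $B$, square the adjacency matrix of $G[S\cup B]$ and mark the edges whose entry is positive. These are exactly the edges in triangles of $G[S\cup B]$. Over all groups, this takes time $O(n^{\omega/2}\cdot\sqrt n/\Delta)=O(n\Delta)$.
\end{proof}

Let $c_\ell(e)$ be the number of $\ell$-cycles of $G$ through the edge $e$, and let $t_\ell=n^{(\ell-3)/2+\gamma}$.

\begin{lemma}\label{lem:survive}
For $3\le\ell\le k$, each edge $e$ of $G$ belongs to $H$ with probability at most $\exp(-c_\ell(e)/t_\ell)$. Consequently, the expected number of $\ell$-cycles in $H$ is at most $n^{\ell/2+\gamma}$.
\end{lemma}

\begin{proof}
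Let $e=\{x,y\}$, and write an $\ell$-cycle through $e$ as $x,u_1,\dots,u_{\ell-2},y$. A random walk begins with $u_1,\dots,u_{\ell-2}$ with probability at least $n^{-1}\cdot n^{-(\ell-3)/2}\ge 1/(rt_\ell)$, and then its piece contains both $x$ and $y$. Different cycles through $e$ give disjoint events. Since the $r$ walks are independent,
\[
\Pr[e\in H]\le\Big(1-\frac{c_\ell(e)}{rt_\ell}\Big)^{r}\le\exp(-c_\ell(e)/t_\ell).
\]
The graph $H$ has at most $\sum_{e\in H}c_\ell(e)$ cycles of length $\ell$. As $z\exp(-z/t_\ell)\le t_\ell$ for all $z\ge0$, each edge of $G$ contributes at most $t_\ell$ to the expectation of this sum. The total is at most $n^{3/2}t_\ell=n^{\ell/2+\gamma}$.
\end{proof}

\subsection{Random Slicing: A Proof of Theorem~\ref{thm:main}}\label{sec:slicing}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are $\binom q3\le s$ slices. Property~(1) holds by Lemma~\ref{lem:piece}. For~(2), take a triangle of $G$. If it loses an edge in Step~2, then it has two nodes in some piece, and all its edges are in $E'$. Otherwise it lies in $H$, and hence in any slice whose colors include its own.

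A fixed slice contains each node with probability $p=3/q=O(n^{\alpha-1/2})$, independently of the other nodes and of $H$. By the Chernoff bound, with probability $1-\exp(-\Omega(n^\alpha))$ it contains at most $2pn$ nodes and at most $2p\sqrt n$ neighbors of each node. A union bound over the slices gives~(3). By Lemma~\ref{lem:survive}, the expected number of $\ell$-cycles in the slice is at most $p^\ell n^{\ell/2+\gamma}=O(n^{\gamma+\ell\alpha})$. Summing over $4\le\ell\le k$ gives~(4).

Each piece has at most $k\sqrt n$ nodes, so Steps~1 and~2 take time $O(r\cdot n^{(\omega+3)/4})=O(n^{2-\eps})$. In Step~3, we bucket the nodes by color and the edges of $H$ by the colors of their endpoints. Each slice is then the union of three node buckets and six edge buckets. This step takes time $O(n^{3/2})\le O(n^{2-\eps})$.
\end{proof}

\section{Removing All $4$-Cycles}

We now prove the additional result. Nothing in this section is needed for Theorem~\ref{thm:main}.

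\ThmFour*

Run Steps~1 and~2 with $k=4$, and note that $\gamma=\frac12-2\alpha-\eta$. A \emph{round} colors the nodes randomly with $q=\Theta(n^{1/2-\alpha})$ colors, drops the monochromatic edges of $H$, and forms the slices. It then \emph{prunes} each slice by deleting from it the edges of all its $4$-cycles. Pruned slices are $4$-cycle-free, and they satisfy~(3) as before. We first show how to find the cycles, and then account for the triangles.

\begin{lemma}\label{lem:list}
In a round, all pairs consisting of a slice and a $4$-cycle in it can be listed in expected time $O(n^{2-\alpha-\eta})$.
\end{lemma}

\begin{proof}
Bucket each adjacency list by color, and list the paths $xyx'$ whose endpoints have the same color. There are at most $n^2/q=O(n^{3/2+\alpha})$ of them in expectation. Group them by $\{x,x'\}$ using radix sort. Any two paths in a group form a $4$-cycle with at most three colors, and we report it with each slice that contains these colors.

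A $4$-cycle in a slice has two nodes of the same color. They are opposite, because no edge is monochromatic. So every required pair is reported, and at most twice. By Lemma~\ref{lem:survive}, the expected number of pairs is at most $q^3(3/q)^4n^{2+\gamma}=O(n^{3/2+\alpha+\gamma})=O(n^{2-\alpha-\eta})$, and this bound dominates the other costs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
(a) Perform one round with $q=\lfloor n^{1/2-\alpha}\rfloor$, storing with each slice the list of its deleted edges. Before dropping a monochromatic edge, find the triangles of $H$ through it in time $O(\sqrt n)$. Before deleting an edge from a slice, find the triangles of the unpruned slice through it; this takes time $O(n^\alpha)$ when the bounds in~(3) hold. Add the edges of all these triangles to $E'$. Then (1) and~(2) hold at every moment.

The expected number of monochromatic edges is $O(n^{1+\alpha})$. By Lemma~\ref{lem:list} and Markov's inequality, with probability greater than $0.99$ the round ends within time $O(n^{3/2+\alpha}+n^{2-\alpha-\eta}\cdot n^\alpha)=O(n^{2-\eta})$. If it does not, we stop it at that time and return the current slices.

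(b) Perform $R$ independent rounds on $H$, where $R$ is a large constant and $q=\lfloor n^{1/2-\alpha}/R\rfloor$. Output all $R\binom q3\le s$ pruned slices, and add nothing to $E'$. In a round, each edge lies in at most $q$ slices and each node in at most $q^2$. So the slices can be pruned and written out in expected time $O(n^{2-\alpha})$. It remains to show that, with high probability, every triangle of $H$ survives in some round.

By Lemma~\ref{lem:survive}, with high probability every edge $e$ of $H$ has $c_3(e)=O(n^\gamma\log n)$ and $c_4(e)=O(n^{1/2+\gamma}\log n)$. Fix such an $H$, a triangle $T$ in it, and a round. With probability at least $1-3/q$, the nodes of $T$ get distinct colors. Condition on these colors. Then $T$ survives unless its slice contains a $4$-cycle that shares an edge with $T$. There are two kinds of such cycles.
\begin{itemize}
\item The cycle has two nodes outside $T$. There are $O(n^{1/2+\gamma}\log n)$ such cycles, and each lies in the slice with probability at most $(3/q)^2$.
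\item The cycle has one node outside $T$. This node forms a triangle with an edge of $T$, so there are $O(n^\gamma\log n)$ such nodes. Each lies in the slice with probability $3/q$.
\end{itemize}
Thus $T$ is lost in this round with probability
\[
O\Big(\frac1q+\frac{n^{1/2+\gamma}\log n}{q^2}+\frac{n^\gamma\log n}{q}\Big)=O(n^{-\eta}\log n),
\]
and it is lost in all rounds with probability at most $n^{-\eta R/2}$. For large enough $R$, a union bound over the at most $n^2$ triangles proves~(2).
\end{proof}

\section{Open Questions}

\paragraph{Fewer cycles.} The exponent $\frac{\omega-1}{4}$ comes entirely from Lemma~\ref{lem:piece}, which handles one piece at a time. All of our pieces are known in advance. Can they be handled faster together?

\paragraph{Longer cycles.} Lemma~\ref{lem:survive} bounds the number of cycles through each edge for every length up to $k$, but Lemma~\ref{lem:list} is specific to length $4$. Can the longer cycles also be pruned from the slices in subquadratic time?

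\end{document}
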